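\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ee}{{\bf e}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}

\title{Elliptic face models as quasi-Hopf twists\\
of quantum affine algebras: a converse theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the elliptic solutions of the Gervais-Neveu-Felder equation on an
arbitrary module whose weights have multiplicity one. No Lie algebra and no
classical limit are assumed. Under a condition on the torsion of their
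singular points, we prove that they are all quasi-Hopf twists of
trigonometric solutions of the ordinary Yang-Baxter equation. When the weight
lattice is Euclidean, the latter are $R$-matrices of quantum affine algebras.
This yields the list of the possible sets of weights.
\end{abstract}

\section{Introduction}

With a spectral parameter $u$, the Gervais-Neveu-Felder equation
\cite{GN,Fel} takes the form
\begin{multline}
R_{12}(u,\lambda)\,R_{13}(u+v,\lambda+\eta h_2)\,R_{23}(v,\lambda)\\
=R_{23}(v,\lambda+\eta h_1)\,R_{13}(u+v,\lambda)\,R_{12}(u,\lambda+\eta h_3).
\label{GNF}
\end{multline}
The unknown $R$ acts on $V\otimes V$, and $h_i$ measures the weight in the
$i$-th copy of $V$. When the weights of $V$ have multiplicity one, this is
the star-triangle relation of a face model with no variables on the edges.

Elliptic solutions were found by Baxter \cite{Bax}, and for the classical Lie
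algebras by Jimbo, Miwa and Okado \cite{JMO}. Babelon, Bernard and Billey
\cite{BBB} saw that the $sl_2$ solution without spectral parameter is a
quasi-Hopf twist of a constant $R$-matrix by a ``shifted cocycle''. Their
mechanism was extended in \cite{Fr,JKOS,ABRR}, and it produces elliptic
solutions from quantum affine algebras. In these works the Lie algebra is
given in advance. Much less is known about what the equation itself imposes.
Etingof and Varchenko classified the classical solutions for a given simple
Lie algebra \cite{EV1}. In the quantum case they treated the modules whose
weights form a basis, and, in the presence of $u$, only power series in $\eta$
with a prescribed classical limit \cite{EV2}. The survey \cite{Et} records
that no classification is available for more general modules.

Here we prove a converse to the twisting construction, for a numerical $\eta$
and any finite set of weights. We show that an elliptic face model is a twist,
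of exactly the kind built in \cite{JKOS}, of a non-dynamical trigonometric
$R$-matrix. We then extract a quantum affine algebra from this matrix, and
deduce which sets of weights can occur. Three hypotheses are used which we
have not removed: the weights have multiplicity one, $\eta$ has infinite order
on the elliptic curve, and the model is primitive in the sense defined below.

Several ingredients have known ancestors. We invert, by Birkhoff's method, the
passage from the $q$-KZ equation to its elliptic connection matrices
\cite{FR}. An abelian factorization of this type is used in \cite{GTL}, and a
shifted cocycle is obtained by factorization in \cite{EF}. The triangular
bases of the Appendix resemble those of \cite{MS}. Lemma~\ref{fact} is an
elementary case of the steepest descent method of \cite{DZ}.
Section~\ref{affine} adapts ideas of \cite{FRT} and \cite{Ro}.

\section{A summary of definitions and results}

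Let $\Lambda$ be a lattice with a nondegenerate, integer valued, symmetric
form $(\,,\,)$. Let $\Sigma$ be a finite set generating $\Lambda$; its
elements are called {\em steps}. The space $V$ has a basis $v_\mu$,
$\mu\in\Sigma$, with $v_\mu$ of weight $\mu$. We put $\ee(t)=e^{2\pi it}$ and
$E=\CC/(\ZZ+\ZZ\tau)$, with ${\rm Im}\,\tau>0$. Throughout, $\eta\in\CC$ has
infinite order in $E$.

Let $P$ be the flip and $W=RP$. Then eq.(\ref{GNF}) becomes
\begin{equation}
W_{12}(u)W_{23}(u+v)W_{12}(v)=W_{23}(v)W_{12}(u+v)W_{23}(u),
\label{braid}
\end{equation}
where $W_{12}$ is taken at $\lambda\in\Lambda\otimes\CC$ and $W_{23}$ at
$\lambda+\eta h_1$. Set
$$\phi_1=(\lambda,h_1)+\tfrac\eta2(h_1,h_1),\qquad
\phi_2=(\lambda+\eta h_1,h_2)+\tfrac\eta2(h_2,h_2).$$
An {\em elliptic face model} is a meromorphic solution $W(u,\lambda)$ of
eq.(\ref{braid}), commuting with $h_1+h_2$, such that:
\begin{itemize}
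\item[(a)] $W(u,\lambda)W(-u,\lambda)=1$.
\item[(b)] $W(u+1,\lambda)=W(u,\lambda)$ and
$W(u+\tau,\lambda)=\ee(\gamma+\phi_1)W(u,\lambda)\ee(-\phi_2)$ for some
constant $\gamma$.
\item[(c)] For $\beta$ in a sublattice $\Lambda'\subset\Lambda$ of finite
index,
$$W(u,\lambda+\beta)\sim W(u,\lambda),\qquad
W(u,\lambda+\tau\beta)\sim
\ee(u(\beta,h_1))\,W(u,\lambda)\,\ee(-u(\beta,h_2)).$$
Here $\sim$ allows left and right multiplication by invertible diagonal
matrices, meromorphic in $\lambda$ and independent of $u$.
\item[(d)] The positions of the poles in $u$ do not depend on $\lambda$.
\end{itemize}
The basic example is the model of type $A$ in \cite{JMO}. There $\Sigma$ is an
orthonormal basis, $W$ fixes $v_\mu\otimes v_\mu$, and for $\mu\ne\nu$
$$W\,v_\mu\otimes v_\nu=
\frac{\theta(\eta)\theta(l-u)}{\theta(u+\eta)\theta(l)}\,v_\mu\otimes v_\nu+
\frac{\theta(u)\theta(l+\eta)}{\theta(u+\eta)\theta(l)}\,v_\nu\otimes v_\mu,
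\qquad l=(\lambda,\mu-\nu),$$
where $\theta$ is the odd theta function.

Equation (\ref{braid}) only relates points of one orbit
$\lambda=\lambda_0+\eta a$. We call $a\in\Lambda$ the {\em height}. A matrix
element of $W$ takes a path of heights $(a,b,a')$ to a path $(a,b',a')$. A
{\em gauge transformation} multiplies it by
$$\frac{g(a,b')g(b',a')}{g(a,b)g(b,a')}\;
\ee\Big(u\big[t+H(b)+H(b')-H(a)-H(a')\big]\Big),$$
for arbitrary functions $g\neq0$, $H$ and a constant $t$. This preserves
eq.(\ref{braid}) and (a). Let $\omega_1=m_1+n_1\tau$, $\omega_2$ be another
oriented basis of periods. The {\em modular transformation}
$$W'(u/\omega_1,\lambda/\omega_1)=
\ee\big(-n_1u(\gamma+\phi_1)/\omega_1\big)\,W(u,\lambda)\,
\ee\big(n_1u\phi_2/\omega_1\big)$$
gives an elliptic face model with parameters $\omega_2/\omega_1$,
$\eta/\omega_1$, $\gamma/\omega_1$.

Order $\Lambda$ by a real linear form which is injective on it. A {\em word}
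is a sequence of steps, identified with a basis vector of $V^{\otimes n}$.
Words are ordered lexicographically. The {\em leading word} of a vector is the
smallest word occurring in it. A matrix is {\em triangular} if it sends each
word to a combination of that word and larger ones.

Given $u_1,u_2,u_3$, take six copies of a weight space of $V^{\otimes3}$, one
for each ordering $ijk$ of $1,2,3$. Identify them by
$$W_{12}(u_i-u_j):ijk\to jik,\qquad W_{23}(u_j-u_k):ijk\to ikj.$$
This is consistent by eq.(\ref{braid}) and (a), and gives one space $\cH$ with
six bases. A word in any of these bases attaches a step to each of the indices
$1,2,3$. We call this its {\em labelling}. The following is proved in the
Appendix.

\begin{proposition}
(i) Every elliptic face model has a Gauss decomposition
\begin{equation}
PW=LDU,\qquad D\,v_\mu\otimes v_\nu=D_{\mu\nu}\,v_\mu\otimes v_\nu,
\label{gauss}
\end{equation}
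where $U-1$ raises $h_1$ and $L-1$ lowers it. Each $D_{\mu\nu}$ is a function
of $u$ times a function of $\lambda$.

(ii) Consider the open set where the matrices identifying the six copies, and
their factors $D$, are finite and invertible. On this set $\cH$ has a
holomorphic endomorphism $\Theta$ which is triangular in all six bases. Its
diagonal entries are distinct constants depending only on the labelling. The
same holds after a gauge transformation.
\end{proposition}

Let $\Gamma\subset E$ be the group generated by $\eta$, the poles of $W$, and
the zeros and poles of the $D_{\mu\nu}$. The model is {\em primitive} if the
torsion subgroup of $\Gamma$ is cyclic. Equivalently, there is no $\ell>1$
such that $\Gamma$ contains all the $\ell^2$ points killed by $\ell$. In the
example above $\Gamma=\ZZ\eta$. Its rescaling $W(\ell u,\lambda/\ell)$ is a
typical imprimitive model.

\begin{theorem}\label{twist}
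Let $W$ be a primitive elliptic face model. After a modular transformation,
there are integers $N\ge1$ and $k$ with the following property. Put
$$\zeta=\ee(u/N),\qquad p=\ee(\tau/N),\qquad q=\ee\big((k\tau-\eta)/2\big).$$
On almost every orbit, $W$ is gauge equivalent to
\begin{equation}
G(\zeta,a)=F(\zeta^{-1},a)\;S(\zeta)\;F(\zeta,a)^{-1}.
\label{main}
\end{equation}
Here $S$ is rational in $\zeta$, independent of $a$, and commutes with
$h_1+h_2$. The matrix $\cR=PS$ solves the ordinary Yang-Baxter equation, and
for some constant $c\neq 0$
\begin{equation}
\begin{gathered}
S(\zeta)S(\zeta^{-1})=1,\qquad
S(0)\,v_\mu\otimes v_\nu=s(\mu,\nu)\,v_\nu\otimes v_\mu,\\
s(\mu,\nu)s(\nu,\mu)=c\,q^{2(\mu,\nu)}.
\end{gathered}
\label{Szero}
\end{equation}
The twist $F$ is the unique power series with $F(0,a)=1$ and
\begin{equation}
F(p\zeta,a)=X_1^{-1}F(\zeta,a)X_1\;\cR(0)^{-1}\cR(p\zeta),\qquad
X_1=x^{h_1}q^{-(h_1,h_1)},
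\label{linear}
\end{equation}
where $x^\mu=x_0^\mu\,q^{-2(a,\mu)}$ and $x_0$ is a character of $\Lambda$
depending on the orbit.
\end{theorem}

Equation (\ref{linear}) is the equation of the face type twistor of
\cite{JKOS,ABRR} at level zero, with $q$ and $q^{-1}$ exchanged.

\begin{theorem}\label{lie}
Suppose moreover that the form is positive definite. Then there are finitely
many vectors $\alpha_i\in\Lambda$ and integers $d_i>0$ such that:
\begin{itemize}
\item[(i)] The matrix $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ is a
direct sum, possibly empty, of Cartan matrices of affine type.
\item[(ii)] $V$ carries nonzero operators $e_i,f_i$ of weights $\pm\alpha_i$
and invertible diagonal operators $K_i$, $K'_i=K_iq^{2(\alpha_i,h)}$, with
$$K_ie_jK_i^{-1}=q_{ij}e_j,\qquad K'_ie_jK_i'^{-1}=q_{ji}^{-1}e_j,\qquad
[e_i,f_j]=\delta_{ij}(K_i-K_i'),$$
and with the inverse factors for $f_j$. One has
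$q_{ij}q_{ji}=q_{ii}^{a_{ij}}=q^{-2(\alpha_i,\alpha_j)}$, and the $q$-Serre
relations hold.
\item[(iii)] $V$ is a direct sum of irreducible modules $V_r$, and $S$ maps
$V_r\otimes V_s$ to $V_s\otimes V_r$. Up to a scalar function, this block of
$S(\zeta_1/\zeta_2)$ is the only rational operator which intertwines all the
\begin{equation}
\Delta e_i=\zeta_1^{d_i}e_i\otimes1+\zeta_2^{d_i}K_i\otimes e_i,\qquad
\Delta f_i=\zeta_1^{-d_i}f_i\otimes K_i'+\zeta_2^{-d_i}1\otimes f_i
\label{cop}
\end{equation}
with the same expressions in which $\zeta_1$ and $\zeta_2$ are exchanged.
\end{itemize}
\end{theorem}

The relations (ii) define the quantum affine algebra in its multiparameter
form \cite{HPR}. Twisted types are included. Statement (iii) is Jimbo's
definition of its $R$-matrix \cite{Ji}.

\section{Construction of the quasi-Hopf twist}

In this section we prove Theorem \ref{twist}.

\paragraph{Choice of the periods.}
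Put $y(u)={\rm Im}\,u/{\rm Im}\,\tau$. Modulo $\ZZ$ this is a character of
$E$. As the basis of periods varies, it runs over all primitive elements of
the character group $\ZZ^2$. We claim that it can be made arbitrarily small on
any finite subset of $\Gamma$.

Let the cyclic group $\Gamma_{\rm tors}$ have order $m$. In suitable
coordinates, the primitive characters trivial on it are the coprime pairs
$(s,t)$ with $m\mid s$. These have positive density in $\ZZ^2$. If
$u\in\Gamma$ has infinite order, the mean of $\ee(y(u))$ over any sublattice
of finite index, taken on growing squares, is zero. By M\"obius inversion its
mean over these coprime pairs is zero too. By Weyl's criterion the pairs are
equidistributed in ${\rm Hom}(\Gamma/\Gamma_{\rm tors},\RR/\ZZ)$, which proves
the claim.

We may thus assume that $y$ is within $\varepsilon<1/4$ of an integer at each
of the defining generators of $\Gamma$. For generic $\lambda$, the matrices
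$W,L,D,U$ are then holomorphic and invertible on the strip $-3/4<y<-1/4$.
Indeed, the entries of $L$ and $U$ are minors of $W$ divided by products of
the $D_{\mu\nu}$.

By (b), $D_{\mu\nu}(u+\tau)=\ee(\gamma-\eta(\mu,\nu))D_{\mu\nu}(u)$. Let
$n_{\mu\nu}(y)$ be the winding number of $D_{\mu\nu}$ along $y\tau+[0,1]$.
Jensen's formula gives
$$\int_0^1n_{\mu\nu}(y)\,dy=y(\gamma)-(\mu,\nu)\,y(\eta).$$
The function $n_{\mu\nu}$ is periodic, and constant outside the
$\varepsilon$-neighbourhood of $\ZZ$. Its oscillation is bounded by the number
of zeros and poles of $D_{\mu\nu}$ in $E$, which does not depend on the basis.
Let $k$ be the integer nearest to $y(\eta)$. For small $\varepsilon$, all the
integers $n_{\mu\nu}(-1/2)+k(\mu,\nu)$ lie at distance less than $1/2$ from
$y(\gamma)$. Hence they have a common value $k_0$.

Choose a character $A$ of $\Lambda$, of finite order $N$, which separates the
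steps. Since $(-1)^{k(\mu,\mu)}$ is a character, we can write
$A(\mu)=\ee\big((\beta_0,\mu)-\frac k2(\mu,\mu)\big)$ with $\beta_0$ rational.
For $\beta\in\beta_0+\Lambda$ define
\begin{gather*}
G^\beta(u,\lambda)=\ee\big(u(\psi_1-k_0)\big)\,W(u,\lambda)\,\ee(-u\psi_2),\\
\psi_1=(\beta,h_1)-\tfrac k2(h_1,h_1),\qquad
\psi_2=(\beta-kh_1,h_2)-\tfrac k2(h_2,h_2).
\end{gather*}
This is a function of $\zeta$. Passing from $W$ to $G^\beta$ multiplies
$D_{\mu\nu}$ by $\ee(u(k(\mu,\nu)-k_0))$. So {\em the diagonal Gauss factors
of $G^\beta$ have winding number zero on the strip}.

The matrix $G(\zeta,a)=G^{\beta_0-ka}(u,\lambda_0+\eta a)$ is the gauge
transform of $W$ with $t=-k_0$ and $H(a)=(\beta_0,a)-\frac k2(a,a)$. Condition
(b) becomes
\begin{equation}
G(\ee(1/N)\zeta)=A(h_1)\,G(\zeta)\,A(h_2)^{-1},\qquad
G(p\zeta)=c\,X_1G(\zeta)X_2^{-1}.
\label{per}
\end{equation}
Here $c=\ee(\gamma-k_0\tau)$, $x_0^\mu=\ee((\lambda_0+\tau\beta_0,\mu))$ and
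$X_2=x^{h_2}q^{-(h_2,h_2)-2(h_1,h_2)}$. Both $A(h_1)A(h_2)$ and $X_1X_2$ are
scalar on each weight space.

\paragraph{Factorization.}
We have $|\zeta|=|p|^y$. Call a matrix {\em inner} if it is holomorphic and
invertible for $y>-3/4$, including $\zeta=0$. Call it {\em outer} if this
holds for $y<-1/4$, including $\zeta=\infty$. We work on each weight space
separately.

\begin{lemma}\label{fact}
For each $\beta\in\beta_0+\Lambda$ and almost every $\lambda$, $G^\beta$ is an
outer matrix times an inner matrix.
\end{lemma}

\begin{proof}
It suffices to factorize on the circle $y=-1/2$, since the factors then extend
by means of $G^\beta$. Rescale this circle to $|\zeta|=1$, and use the norm of
absolutely convergent Fourier series. We recall that a matrix close enough to
$1$ in this norm can be factorized \cite{CG}.

Fix a generic $\lambda$. The diagonal Gauss factor of $PG^\beta$ is a product
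$D_-D_+$ of an outer and an inner diagonal matrix. Thus
$PG^\beta=D_-L'U'D_+$, where $U'-1$ raises $h_1$ and $L'-1$ lowers it. For
$\beta'\in\Lambda'$ we have
$$PG^{\beta+\beta'}=\zeta^{-N(\beta',h_1)}\,PG^\beta\,\zeta^{N(\beta',h_1)},$$
up to a constant conjugation caused by the rescaling. Let $\beta'$ vary so
that $(\beta',\mu-\nu)\to-\infty$ for all steps $\mu>\nu$. The off-diagonal
entries of $U'$ are multiplied by large positive powers of $\zeta$. Their
norms are unchanged, while the norms of their negative Fourier parts tend to
zero. Hence $U'$ becomes $U_++o(1)$, where $U_+$ is inner and unipotent and
$U_+^{\pm1}$ is bounded. Likewise $L'$ becomes $L_-+o(1)$ with $L_-$ outer.
Their product is $L_-(1+o(1))U_+$. So $G^{\beta+\beta'}$ can be factorized at
this $\lambda$ for some $\beta'$.

Being factorizable means defining the trivial bundle on $\PP^1$. In a
holomorphic family over a connected base, the nontrivial bundles lie over an
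analytic subset. Thus $G^{\beta+\beta'}$ can be factorized for almost every
$\lambda$. Finally, $G^\beta(u,\lambda+\tau\beta')\sim
G^{\beta+\beta'}(u,\lambda)$ by (c).
\end{proof}

For almost every $\lambda_0$ and all $a$, we obtain an inner matrix
$F(\zeta,a)$ such that $GF$ is outer and $F(0,a)=1$. It is unique by
Liouville's theorem. Define
$$S(\zeta,a)=F(\zeta^{-1},a)^{-1}G(\zeta,a)F(\zeta,a).$$
This matrix is outer, and meromorphic for $y<3/4$. By (a) it satisfies
$S(\zeta)S(\zeta^{-1})=1$. It is therefore holomorphic and invertible for
$y>1/4$ as well, hence rational.

Uniqueness of $F$ and the first relation (\ref{per}) give
$F(\ee(1/N)\zeta)=A(h_2)F(\zeta)A(h_2)^{-1}$. Hence $S$ also satisfies the
first relation (\ref{per}). As $A$ separates the steps, it follows that
$$S(0,a)\,v_\mu\otimes v_\nu=s_a(\mu,\nu)\,v_\nu\otimes v_\mu.$$
The second relation (\ref{per}) gives
$$G(\zeta)\cdot X_2^{-1}F(p\zeta)S(p\zeta)^{-1}S(0)X_2=
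c^{-1}X_1^{-1}F(p^{-1}\zeta^{-1})S(0)X_2.$$
The right side is outer. The factor after $G$ is inner and equals $1$ at
$\zeta=0$, so it is $F(\zeta)$. This is eq.(\ref{linear}), which determines
$F$ recursively for generic $x_0$. At $\zeta=\infty$ the same identity reads
$S(0)^{-1}=c^{-1}X_1^{-1}S(0)X_2$, that is,
\begin{equation}
s_a(\mu,\nu)s_a(\nu,\mu)=c\,q^{2(\mu,\nu)}.
\label{ss}
\end{equation}

\paragraph{The Yang-Baxter equation.}
We now show that $S(\zeta,a)$ satisfies eq.(\ref{braid}). For this we build a
three-particle twist $\Phi$, which plays the part of the two sides of the
shifted cocycle condition of \cite{BBB}.

Put $\zeta_{ij}=\zeta_i/\zeta_j$ and $|\zeta_{ij}|=|p|^{y_{ij}}$. Let
$\cX\subset(\PP^1)^3$ be the closure of the torus
$\zeta_{12}\zeta_{23}=\zeta_{13}$. It is the plane blown up at three points.
The complement of the torus is a hexagon of rational curves, which generate
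$H_2(\cX,\ZZ)$. The vertex $ijk$ is the point $\zeta_{ij}=\zeta_{jk}=0$, and
the sides join adjacent orderings.

For an ordering $\sigma$, define an open set $O_\sigma\subset\cX$ by one
condition for each pair $i<j$:
$$y_{ij}>-3/4\ \mbox{ if $i$ precedes $j$ in $\sigma$},\qquad
y_{ij}<-1/4\ \mbox{ otherwise}.$$
Define the closed set $C_\sigma\subset O_\sigma$ by the conditions
$y_{ij}\ge(i-j)/3$ and $y_{ij}\le(i-j)/3$ respectively. The $C_\sigma$ cover
$\cX$. A point lies in one of them, in two adjacent ones, or in all six.

Form the space $\cH$ with $G$ in place of $W$, at a fixed height. The
identification of the copies $\sigma$ and $\sigma'$ is a product of matrices
$G(\zeta_{ij})^{\pm1}$, over the pairs $i<j$ ordered differently by $\sigma$
and $\sigma'$. On $O_\sigma\cap O_{\sigma'}$ these pairs satisfy
$-3/4<y_{ij}<-1/4$. The identifications are therefore the transition functions
of a holomorphic vector bundle $\cE$ on $\cX$. The matrix $F$ trivializes
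$\cE$ on each side of the hexagon.

\begin{lemma}\label{triv}
The bundle $\cE$ is trivial.
\end{lemma}

\begin{proof}
We first look for a continuous endomorphism of $\cE$ which, on each
$C_\sigma$, is triangular in the basis $\sigma$ and has the same diagonal as
$\Theta$. Near a point of a single $C_\sigma$ its existence is clear. Near a
point of two of them it follows from eq.(\ref{gauss}), and near a point of all
six it is part (ii) of the Proposition. The condition is convex, so a
partition of unity gives a global solution.

Its eigenlines split $\cE$ into continuous line bundles, each trivialized on
$C_\sigma$ by its leading coefficient. On a side of the hexagon, the degree of
such a bundle is, up to sign, the winding number of a diagonal Gauss factor of
$G$. This is zero. Hence all Chern classes of $\cE$ vanish.

Consider $\pi=\zeta_{12}:\cX\to\PP^1$. The side $Z$ joining $123$ and $213$ is
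a section of $\pi$. The fibre over $0$ is a chain of two sides, so $\cE$ is
trivial on it and $\cE(-Z)$ has no cohomology there. Thus $\pi_*\cE(-Z)$ and
$R^1\pi_*\cE(-Z)$ vanish near $0$. The first sheaf is torsion free, hence
zero. The second has finite length, equal by Riemann-Roch to
$$-\chi(\cE(-Z))=-{\rm rank}(\cE)\,\chi(\mathcal O(-Z))=0.$$
So $\cE(-Z)$ has no cohomology, and a frame of $\cE|_Z$ extends to global
sections of $\cE$. Their determinant is a nonzero section of a line bundle
with $c_1=0$. It therefore vanishes nowhere.
\end{proof}

Let $\Phi(\zeta_1,\zeta_2,\zeta_3)$ be the matrix, in the basis $123$, of the
global frame which equals $1$ at the vertex $123$. By uniqueness of $F$, it
reduces to $F_{12}(\zeta_{12})$ at $\zeta_3=\infty$ and to
$F_{23}(\zeta_{23})$ at $\zeta_1=0$.

Fix a generic $\zeta_{12}$ with $|y_{12}|<1/4$. The corresponding fibre of
$\pi$ is a line with coordinate $\zeta_3$. It is covered by $O_{123}$ and
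$O_{312}$, whose traces on it are symmetric in $\zeta_1,\zeta_2$. By
eq.(\ref{braid}),
$$\big[G_{12}(\zeta_{23})G_{23}(\zeta_{13})\big]\,G_{12}(\zeta_{12})=
G_{23}(\zeta_{12})\,\big[G_{12}(\zeta_{13})G_{23}(\zeta_{23})\big].$$
The two brackets are the transition functions on the fibres over $\zeta_{21}$
and $\zeta_{12}$. So $G_{12}(\zeta_{12})\Phi(\zeta_1,\zeta_2,\zeta_3)$ and
$\Phi(\zeta_2,\zeta_1,\zeta_3)$ are frames of the same bundle on $\PP^1$. They
differ by a constant matrix, which we compute at $\zeta_3=\infty$. The same
argument applies to the fibres of $\zeta_{23}$, with the point $\zeta_1=0$. We
get
\begin{align*}
G_{12}(\zeta_{12})\,\Phi(\zeta_1,\zeta_2,\zeta_3)
&=\Phi(\zeta_2,\zeta_1,\zeta_3)\,S_{12}(\zeta_{12}),\\
G_{23}(\zeta_{23})\,\Phi(\zeta_1,\zeta_2,\zeta_3)
&=\Phi(\zeta_1,\zeta_3,\zeta_2)\,S_{23}(\zeta_{23}).
\end{align*}
Equation (\ref{braid}) thus passes from $G$ to $S$ when all $|y_{ij}|<1/4$,
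and then everywhere by rationality.

\paragraph{Removing the heights.}
It remains to make $S$ independent of $a$. We use gauge transformations with
$H=t=0$. They conjugate $G$, $F$ and $S$ by the same diagonal matrix, and so
preserve everything proved above.

Letting $\zeta_3\to\infty$ in eq.(\ref{braid}) for $S$, we find for every step
$\kappa$
\begin{equation}
S(\zeta,a+\kappa)^{\mu'\nu'}_{\mu\nu}=
\frac{s_a(\mu',\kappa)\,s_{a+\mu'}(\nu',\kappa)}
{s_a(\mu,\kappa)\,s_{a+\mu}(\nu,\kappa)}\;
S(\zeta,a)^{\mu'\nu'}_{\mu\nu}.
\label{shift}
\end{equation}
Let $\Lambda_0$ be the kernel of $\ZZ^\Sigma\to\Lambda$. The cubical complex
$\RR^\Sigma/\Lambda_0$ has vertex set $\Lambda$. At $\zeta=0$,
eq.(\ref{shift}) says that $s_a(\mu,\mu)$ is independent of $a$, and that the
$s_a(\mu,\nu)$ with $\mu<\nu$ form a $2$-cocycle on this complex (compare the
multiplicative $2$-forms of \cite{EV2}). Gauge transformations change it by
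arbitrary coboundaries. The second cohomology group is
${\rm Hom}(\wedge^2\Lambda_0,\CC^*)$. Every class is represented by a constant
cocycle, because $\Lambda_0$ is a direct summand of $\ZZ^\Sigma$. In view of
eq.(\ref{ss}), we may thus assume that $s_a=s$ is independent of $a$.

Extend $s$ bimultiplicatively to $\ZZ^\Sigma$, with basis $[\mu]$. The factor
in eq.(\ref{shift}) is $s(\xi,[\kappa])$, where
$\xi=[\mu']+[\nu']-[\mu]-[\nu]$. If the matrix element is nonzero,
$s(\xi,\cdot)$ must descend to a character $\chi_\xi$ of $\Lambda$, and the
element is $\chi_\xi(a)$ times a function of $\zeta$. The map
$\xi\mapsto\chi_\xi$ is a homomorphism from the subgroup generated by these
$\xi$ to the divisible group ${\rm Hom}(\Lambda,\CC^*)$. Extend it to
$\ZZ^\Sigma$. The gauge transformation $g(a,a+\mu)=\chi_{[\mu]}(a)^{-1}$ then
removes all dependence on $a$. This proves Theorem \ref{twist}.

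\section{Relation to quantum affine algebras}\label{affine}

We now prove Theorem \ref{lie}. Note that $q$ is not a root of unity. Write
$\cR(\zeta)=\sum_{d\ge0}\cR_d\zeta^d$, and define diagonal operators by
$M_\mu v_\kappa=s(\kappa,\mu)v_\kappa$ and
$M'_\mu v_\kappa=s(\mu,\kappa)v_\kappa$. By eq.(\ref{Szero}),
$M_\mu M'_\mu=c\,q^{2(\mu,h)}$. Letting $\zeta_3\to\infty$ in
\begin{equation}
\cR_{12}(\zeta_{12})\cR_{13}(\zeta_{13})\cR_{23}(\zeta_{23})=
\cR_{23}(\zeta_{23})\cR_{13}(\zeta_{13})\cR_{12}(\zeta_{12})
\label{YB}
\end{equation}
shows that $\cR$ commutes with $M_\mu\otimes M_\mu$.

Let $B,B'$ be invertible diagonal operators. An operator $z$ on $V$, of
definite weight, is a {\em symmetry} of degree $d$ and type $(B,B')$ if
\begin{equation}
\cR(\zeta)\,(\zeta^dz\otimes B+B'\otimes z)=
(B\otimes z+\zeta^dz\otimes B')\,\cR(\zeta).
\label{sym}
\end{equation}
This says that $S$ intertwines $\zeta_1^dz\otimes B+\zeta_2^dB'\otimes z$ as
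in Theorem \ref{lie}. Suppose that $z$ has a nonzero entry $\mu\to\mu'$. The
lowest order in $\zeta$ gives
\begin{equation}
BB'^{-1}=M_{\mu'}M_\mu^{-1}\quad(d>0),\qquad\quad
BB'^{-1}=M'_\mu M_{\mu'}'^{-1}\quad(d<0).
\label{type}
\end{equation}
If $d=0$ and $\mu\ne\mu'$, both relations hold, as one sees by separating the
terms according to their effect on $h_1$.

\begin{lemma}\label{sl2}
Let $e\ne0$ be a symmetry of degree $d>0$, type $(1,K)$ and weight
$\alpha\ne0$. Put $K'=Kq^{2(\alpha,h)}$ and
$\alpha^\vee=2\alpha/(\alpha,\alpha)$.
\begin{itemize}
\item[(i)] There is a symmetry $f$ of degree $-d$, type $(K',1)$ and weight
$-\alpha$, such that $[e,f]=K-K'$.
\item[(ii)] Both $e$ and $f$ have a nonzero entry between any two steps
differing by $\alpha$. For every step $\kappa$, $(\alpha^\vee,\kappa)$ is an
integer and $q^{-2(\alpha,\kappa)}=t^{(\alpha^\vee,\kappa)}$, where
$KeK^{-1}=te$.
\item[(iii)] If a nonzero operator of weight $\delta$ commutes with $e$, then
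$(\alpha,\delta)\ge0$. If it commutes with $f$, then $(\alpha,\delta)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
For every nonzero entry $\mu\to\mu'$ of $e$, put $\xi=[\mu']-[\mu]$. By
eq.(\ref{type}),
\begin{equation}
K=M_\mu M_{\mu'}^{-1}=s(\cdot,\xi)^{-1},\qquad
K'=M'_{\mu'}M_\mu'^{-1}=s(\xi,\cdot).
\label{K}
\end{equation}
Hence $KeK^{-1}=te$ and $K'eK'^{-1}=t^{-1}e$, with $t=s(\xi,\xi)^{-1}$. Since
$t^2=q^{-2(\alpha,\alpha)}$, $t$ is not a root of unity. Also
$M_\kappa'^{-1}eM'_\kappa=K_\kappa e$, where $K_\kappa$ is the eigenvalue of
$K$ on $v_\kappa$.

Fix one nonzero entry $e_{\mu'\mu}$. Let $\tilde f\in{\rm End}\,V$ be the
block $\mu\to\mu'$ of $\cR_d$ in the first factor. The same block of the
coefficient of $\zeta^d$ in eq.(\ref{sym}) is
$$e_{\mu'\mu}M'_{\mu'}+K_\mu\,\tilde fe=e\tilde f+e_{\mu'\mu}KM'_\mu.$$
Therefore $f=-\tilde fM_\mu'^{-1}/e_{\mu'\mu}$ satisfies $[e,f]=K-K'$.

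Let $\kappa_0,\dots,\kappa_m$ be a maximal chain of steps joined by nonzero
entries of $e$, where $m\ge0$. Let $c_j$ be the eigenvalue of $fe$ on
$v_{\kappa_j}$. Summing the commutation relation along the chain gives
$$c_j=-K_{\kappa_0}\,(1+t+\dots+t^j)\,\big(1-q^{2(\alpha,\kappa_0)}t^{-j}\big).$$
Since $c_m=0$, we have $q^{2(\alpha,\kappa_0)}=t^m$. Squaring gives
$(\alpha^\vee,\kappa_0)=-m$, and $c_j\ne0$ for $j<m$. Every chain is thus
symmetric under the reflection in $\alpha$. Two chains in the same class
modulo $\ZZ\alpha$ must meet, so they coincide. This proves (ii).

It follows that conjugation by $K$ and $K'$ multiplies $f$ by $t^{-1}$ and
$t$. So $e,f,K,K'$ define a representation of $U_{t^{1/2}}(sl_2)$ on $V$, up
to a rescaling by the central element $KK'$. The operators (\ref{cop}) do the
same on $V\otimes V$. These representations are completely reducible, and
$KK'^{-1}=t^{(\alpha^\vee,h)}$. In both, the raising operator and the lowering
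operator therefore each belong to an ordinary $sl_2$-triple whose Cartan
element is $(\alpha^\vee,h)$. This gives (iii), on $V$ and on $V\otimes V$.

Finally, $S$ commutes with
$[\Delta e,\Delta f]=K\otimes K-K'\otimes K'$. Hence the operator
$$S^{-1}\,\Delta f(\zeta_2,\zeta_1)\,S-\Delta f(\zeta_1,\zeta_2)$$
commutes with $\Delta e$. It has weight $-\alpha$, so it vanishes. This proves
(i).
\end{proof}

Let $I$ be the set of all pairs $(\alpha,d)$ for which such an $e$ exists. For
$i=(\alpha_i,d_i)\in I$ choose $e_i$, and let $f_i,K_i,K_i',\xi_i$ be as
above. By eq.(\ref{K}), the conjugation relations of Theorem \ref{lie} hold
with $q_{ij}=s(\xi_j,\xi_i)^{-1}$, and
$q_{ij}q_{ji}=q^{-2(\alpha_i,\alpha_j)}$. As $\alpha_j$ is a difference of
steps, Lemma \ref{sl2}(ii) shows that $a_{ij}\in\ZZ$ and that this product
equals $q_{ii}^{a_{ij}}$.

Let $i\ne j$ and $z=[e_i,f_j]$. The conjugation relations give
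$$[\Delta e_i,\Delta f_j]=
\zeta_1^{d_i-d_j}z\otimes K'_j+\zeta_2^{d_i-d_j}K_i\otimes z.$$
So $z$ is a symmetry of type $(K_j',K_i)$, whose degree and weight are not
both zero. Suppose it has a nonzero entry $\mu\to\mu'$. By eq.(\ref{K}),
$M_{\mu'}M_\mu^{-1}=K_jK_i^{-1}$ and $M'_\mu M_{\mu'}'^{-1}=K_j'K_i'^{-1}$.
Then eq.(\ref{type}) forces $K_j'=K_j$ or $K_i'=K_i$, and both are false.
Hence $[e_i,f_j]=0$.

By Lemma \ref{sl2}(iii), $(\alpha_i,\alpha_j)\le0$ for $i\ne j$. In a
Euclidean space this implies that $I$ is finite. The matrix $(a_{ij})$ is a
generalized Cartan matrix with positive semidefinite symmetrization, so its
components are of finite or affine type \cite[Ch.~4]{Kac}. By the usual
computation, the relations obtained so far imply that the Serre element
$({\rm ad}\,e_i)^{1-a_{ij}}e_j$ commutes with $f_i$. Its weight pairs with
$\alpha_i^\vee$ to $2-a_{ij}>0$, so it vanishes by Lemma \ref{sl2}(iii). The
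same holds with $e$ and $f$ exchanged.

We must still show that there are enough symmetries. We claim that {\em if a
subspace $V'$ spanned by steps is stable under all the $f_i$, then $\cR$
preserves $V\otimes V'$}. Otherwise, let $d$ be minimal such that $\cR_d$ has
a nonzero block $z\in{\rm End}\,V$ for a transition $\nu\to\nu'$ of the second
factor, with $v_\nu\in V'$ and $v_{\nu'}\notin V'$. Then $d>0$. Take the
coefficient of $\zeta_3^{-d}$ in the block $\nu\to\nu'$ of the third factor of
eq.(\ref{YB}). In each term, one of $\cR_{13},\cR_{23}$ leaves $V'$, so the
other enters through $\cR_0$. What results is eq.(\ref{sym}) with type
$(M_\nu,M_{\nu'})$. Thus $zM_\nu^{-1}$ is a symmetry of type
$(1,M_{\nu'}M_\nu^{-1})$, and $i=(\nu-\nu',d)$ belongs to $I$. By Lemma
\ref{sl2}(ii), $f_iv_\nu$ is a nonzero multiple of $v_{\nu'}$. This
contradiction proves the claim.

Suppose a component $J$ of $I$ has finite type. Choose a real vector $\rho$
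with $(\rho,\alpha_i)=1$ for $i\in J$ and $(\rho,\alpha_i)=0$ otherwise. By
the claim, $\cR$ never raises $(\rho,h_2)$. Neither then does its inverse,
which is $\cR_{21}(\zeta^{-1})$. So $\cR$ never raises $(\rho,h_1)$. But for
$j\in J$ the nonzero block $\tilde f$ raises $h_1$ by $\alpha_j$. Hence all
components are affine, and $\sum_in_i\alpha_i=0$ for some positive integers
$n_i$.

Join two steps when they differ by some $\alpha_i$. The connected components
of this graph span irreducible submodules $V_r$. By the claim, $\cR$ and
$\cR^{-1}=\cR_{21}(\zeta^{-1})$ preserve each $V\otimes V_s$, so $\cR$
preserves each $V_r\otimes V_s$.

Consider any Laurent series solution, on $V_r\otimes V_s$, of the equations
(\ref{sym}) for all $e_i$ and $f_i$. Let $T$ be its leading coefficient. Then
$T\cR_0^{-1}$ commutes with all $1\otimes e_i$ and $f_i\otimes1$. Now a
nonzero operator of weight $\delta$ on $V_s$ which commutes with all the $e_i$
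has $(\alpha_i,\delta)\ge0$ for all $i$. Since $\sum n_i\alpha_i=0$ and
$\delta$ lies in the span of the $\alpha_i$, we get $\delta=0$. The operator
is then diagonal, hence scalar. The same applies to the $f_i$ on $V_r$. So $T$
is a multiple of $\cR_0$, and the solutions form a line over $\CC((\zeta))$.
This proves Theorem \ref{lie}.

\section{Application to the list of face models}

No symmetry was assumed for the set $\Sigma$. The star-triangle relation turns
out to leave very few possibilities for it.

\begin{corollary}
The steps of a primitive elliptic face model on a Euclidean lattice form a
disjoint union of translates of products of weight systems. Each factor is the
weight system of a trivial representation or of one of the following:
\begin{center}
\begin{tabular}{ll}
$A_n$ & symmetric powers of $\CC^{n+1}$ or of its dual, exterior powers,\\
$B_n$, $D_n$ & the vector and the (half-)spin representations,\\
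$C_n$ & the vector representation, and the third fundamental one of $C_3$,\\
$G_2$, $E_6$, $E_7$ & the irreducible representations of dimension $7$, $27$,
$56$.
\end{tabular}
\end{center}
In particular, the root systems $F_4$ and $E_8$ never occur.
\end{corollary}

\begin{proof}
Every affine diagram has a node with label $n_i=1$. Delete one such node from
each component. The remaining roots form a system of finite type, and they
generate the same lattice. Multiplying their $e_i$ and $f_i$ by suitable
determinations of $(K_iK_i')^{-1/4}$ turns the relations into those of
Drinfeld and Jimbo. So $V_r$ is a completely reducible module of finite type,
with classical characters. Two irreducible summands would share a weight,
since all the weights of $V_r$ lie in one class modulo the root lattice. Hence
$V_r$ stays irreducible. It is a tensor product of irreducible modules for the
simple factors, with all weight multiplicities equal to one. By Howe's
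classification \cite[Thm.~4.6.3]{Ho}, the nontrivial modules with this
property are those of the table.
\end{proof}

\section{Appendix}

We prove the Proposition, working over the field of meromorphic functions. By
the Bruhat decomposition, each weight space of $V\otimes V$ has a basis $b_m$
indexed by words, such that $b_m$ has leading word $m$ and $Wb_m$ has leading
word $w(m)$. The permutation $w$ is unique, and it is an involution by (a). If
a vector has leading word $m$ and its image has leading word $w(m)$, the ratio
$D_m$ of the two leading coefficients depends only on $m$. Hence $D_m$
transforms under (b) and (c) like the matrix element $m\to w(m)$. The
decomposition (\ref{gauss}) exists exactly when $w$ reverses every word.

For two adjacent orderings, the vectors $b_m\otimes v_\kappa$, or
$v_\kappa\otimes b_m$, form a {\em common basis} of $\cH$. The leading words
of a basis vector in the two orderings differ by the action of $w$ on two
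letters.

\begin{lemma}\label{proj}
Fix a step $\mu$. Call the steps $>\mu$ high, and the others low. Suppose that
$w$ reverses every word containing a high letter. Then for $j=1,2,3$ there is
a projector $\Pi_{j,\mu}$ of $\cH$ which is triangular in all six bases. Its
diagonal entry is $1$ if the label of $j$ is low, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $Y$ be spanned by the words beginning with a high letter, in an ordering
where $j$ comes first. Let $Y'$ be spanned by the words ending with a low
letter, in an ordering where $j$ comes last. Neither space depends on the
order of the other two indices. We take for $\Pi_{j,\mu}$ the projector onto
$Y'$ along $Y$. It exists, and has the stated form in a given ordering, as
soon as the leading words of $Y$ are those where $j$ is high and the leading
words of $Y'$ are those where $j$ is low.

Consider first an ordering $kjl$. The space $Y$ is spanned by the vectors of
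the common basis for $jkl\to kjl$ whose first letter in $jkl$ is high. By
hypothesis, their leading words in $kjl$ are the words with a high middle
letter. The space $Y'$ is spanned by the vectors of the common basis for
$klj\to kjl$ whose last letter in $klj$ is low. Since $w$ reverses the words
containing a high letter and permutes the others, their leading words in $kjl$
are the words with a low middle letter. In particular $\cH=Y\oplus Y'$.

Consider next $klj$. Filter $\cH$ by the first letter; the passage
$kjl\to klj$ respects this filtration. By the basis just described, the graded
pieces of $Y$ in $kjl$ are spanned by the words with a high middle letter.
After the passage, the leading words of $Y$ are therefore those ending with a
high letter. The condition on $Y'$ holds by definition.

Finally, in $jkl$ the projector kills the words beginning with a high letter.
It fixes each other word modulo $Y$, and the words spanning $Y$ are larger.
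\end{proof}

Suppose that $w$ does not reverse every word. Let $\mu$ be maximal such that
$w(\mu,\nu)\ne(\nu,\mu)$ for some $\nu$, and then let $\nu$ be maximal. As $w$
is an involution, Lemma \ref{proj} applies to $\mu$, and $\nu$ is low. Also
$\nu\ne\mu$, since $(\mu,\mu)$ is the only word of its weight with two low
letters. Write $w(\mu,\nu)=(\kappa,\kappa')$. Both letters are low, so
$\nu<\kappa\le\mu$.

Take $\cH$ of weight $2\mu+\nu$. Call a word low if all its letters are low.
Let $\Pi$ be the spectral projector of $\Pi_{1,\mu}\Pi_{2,\mu}\Pi_{3,\mu}$ for
the eigenvalue $1$. It is triangular in all six bases, and its diagonal entry
is $1$ exactly on the low words. Applying $\Pi$ to the vectors of a common
basis whose leading words are low, we get a common basis of $\Pi\cH$ with the
same leading words.

The largest low word is $(\mu,\mu,\nu)$. Let $b\in\Pi\cH$ have this leading
word in the ordering $123$. Then $b$ is proportional to a single basis vector
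for each of the passages to $213$ and $132$. Its leading words there are
$(\mu,\mu,\nu)$ and $(\mu,\kappa,\kappa')$ respectively.

Assume $\kappa<\mu$, so that $\nu<\kappa'<\mu$. In the common basis for
$132\to312$, the vector $b$ involves only words $(\mu,\kappa_1,\cdot)$ with
$\kappa_1\ge\kappa>\nu$, and $w$ reverses $(\mu,\kappa_1)$. So the leading
word of $b$ in $312$ is $(\kappa,\mu,\kappa')$. The path $213\to231\to321$
shows in the same way that its leading word in $321$ is
$(\kappa,\mu,\kappa')$. But $w$ reverses $(\mu,\kappa')$, so the passage
$312\to321$ shows that this leading word is at most $(\kappa,\kappa',\mu)$,
which is smaller. This is a contradiction.

Hence $\kappa=\mu$, and $b$ has leading word $(\mu,\mu,\nu)$ in all six
orderings. Follow its leading coefficient along the two paths from $123$ to
$321$. We find that
$$\varphi(u)=D_{\mu\nu}(u,\lambda+\eta\mu)/D_{\mu\mu}(u,\lambda)$$
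satisfies $\varphi(u+v)=\varphi(u)\varphi(v)$. Being of period $1$, it equals
$\ee(nu)$ for an integer $n$. However, by (b),
$\varphi(u+\tau)/\varphi(u)$ is a constant times $\ee((\lambda,\mu-\nu))$,
which depends on $\lambda$. This contradiction proves eq.(\ref{gauss}).

Lemma \ref{proj} now applies to every $\mu$. Its proof is linear algebra, so
it also applies at each point of the open set in part (ii), in any gauge. The
spaces $Y$ and $Y'$ vary holomorphically there. The operator
$\Theta=\sum t_{j,\mu}\Pi_{j,\mu}$, with generic constants $t_{j,\mu}$, proves
(ii).

An eigenvector of $\Theta$ has the same labelling as leading word in all six
bases. Following its leading coefficient, we obtain
\begin{multline*}
D_{\mu\nu}(u,\lambda)\,D_{\mu\kappa}(u+v,\lambda+\eta\nu)\,
D_{\nu\kappa}(v,\lambda)\\
=D_{\nu\kappa}(v,\lambda+\eta\mu)\,D_{\mu\kappa}(u+v,\lambda)\,
D_{\mu\nu}(u,\lambda+\eta\kappa).
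\end{multline*}
The ratio $D_{\mu\nu}(u,\lambda+\eta\kappa)/D_{\mu\nu}(u,\lambda)$ is elliptic
in $u$ by (b). Taking $v$ generic shows that it has no zeros or poles, so it
is independent of $u$. Thus $\partial_u\log D_{\mu\nu}$ is invariant under the
shifts of $\lambda$ by $\eta\Lambda$. By (c) it is also invariant under
$\Lambda'+\tau\Lambda'$. On a line $\lambda+\CC\beta$, with
$\beta\in\Lambda'$, it therefore has the periods $1$, $\tau$ and $\eta$. These
generate a non-discrete group, so the function is constant on the line. This
completes the proof of (i).

\end{document}
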